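\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem*{conj}{Conjecture}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\fib}{\varphi}
\DeclareMathOperator{\QH}{QH}

\title[Dubrovin's conjecture for some Fano threefolds]{A short proof of
Dubrovin's conjecture\\for some Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ciolli proved Dubrovin's semisimplicity conjecture for 36 families of Fano
threefolds by examining their small quantum cohomology rings one at a time
with a computer. We give a short proof by hand. Its main step shows that
semisimplicity passes from a homogeneous threefold to any Fano blow-up along
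disjoint smooth rational curves. Apart from dimension estimates, this step
uses only the count of exceptional fibers and one count of sections of a
ruled surface.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{Fano threefold} is a smooth complex projective threefold $X$ with
$-K_X$ ample. We write $M^b_n$ for the $n$-th family with $b_2=b$ in the
tables of Mori and Mukai \cite{MM}, and $S_k$ for the blow-up of $\PP^2$ at
$k$ points in general position. We consider Dubrovin's conjecture in the form
used in \cite{Cio}.

\begin{conj}[\cite{Dub,BM}]
For a smooth projective variety $X$ the following are equivalent:\\
(i) the even quantum cohomology of $X$ is generically semisimple;\\
(ii) $X$ is Fano and $D^b(X)$ has a complete exceptional set of length
$\sum_p h^{p,p}(X)$.
\end{conj}

We call $X$ \emph{semisimple} if its \emph{small} quantum cohomology is
semisimple at a general point of $H^2(X,\CC)$. This implies (i). Our aim is a
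simpler proof of the main result of Ciolli \cite[Theorem~3]{Cio}, including
the statement about the small ring which his proof gives.

\begin{thm}\label{thm:main}
The threefolds in the following 36 families are semisimple and satisfy (ii),
so that the conjecture is true for them:\\
$\PP^3$, $Q^3$, $V_5$, $V_{22}$;\\
$M^2_n$ for $n=21,22,24,26,27,29,30,31,32,33,34,35,36$;\\
$M^3_n$ for $n=10,12,15,17,18,20,24,25,27,28,30,31$;\\
$\PP^1\times S_k$ for $2\le k\le 8$.
\end{thm}

One statement replaces the separate ring computations.

\begin{thm}\label{thm:blowup}
Let $Y$ be a semisimple rational homogeneous threefold, and let $X$ be a Fano
threefold obtained by blowing up disjoint smooth rational curves
$C_1,\dots,C_r\subset Y$. Then $X$ is semisimple.
\end{thm}

The idea is to let the quantum parameters of the exceptional fibers tend to
infinity. The eigenvalues of quantum multiplication then fall into groups:
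those of $Y$, and a pair for each $C_i$. The two members of a pair are
separated by a single Gromov--Witten invariant, which equals $\pm1$ whatever
$Y$ and $C_i$ are. This invariant belongs to the big ring, and a formal
argument (Proposition~\ref{prop:small}) takes us back to the small one.

Theorem~\ref{thm:blowup} also applies to families outside the list, such as
$M^3_5$, $M^3_{13}$, $M^3_{21}$ and $M^3_{22}$.

\section{Quantum cohomology}\label{sect:qh}

Let $X$ be a Fano threefold with $b_3=0$. Then $H^*(X)=H^*(X,\CC)$ is even;
we write $(\,,)$ for its Poincar\'e pairing. For $\beta\neq0$ let
$I_\beta(\gamma_1,\dots,\gamma_n)$ be the genus zero Gromov--Witten
invariants. We use their standard properties \cite{KM,Beh,FP}:
\begin{itemize}
\item They are deformation invariant, and vanish if some $\gamma_k$ is $1$.
\item A divisor $D$ can be removed from the arguments at the cost of a factor
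$D\cdot\beta$ (Divisor Axiom).
\item Give a class in $H^{2p}$ the \emph{weight} $p-1$. A nonzero invariant
has total weight $-K_X\cdot\beta$ (Grading Axiom).
\item An invariant is supported on the stable maps which meet given
representatives of the $\gamma_k$.
\end{itemize}

Let $R$ be the Laurent polynomial ring with basis $q^\beta$,
$\beta\in H_2(X,\ZZ)$. Fix $\fib_1,\dots,\fib_r\in H^4(X)$, and put
$\hat R=R[[s_1,\dots,s_r]]$ and $\tau=\sum s_i\fib_i$. The formula
\begin{equation}\label{eq:product}
(\alpha*\alpha',\alpha'')=(\alpha\cup\alpha',\alpha'')+
\sum_{\beta\ne0,\ k\ge0}\frac{q^\beta}{k!}\,
I_\beta(\alpha,\alpha',\alpha'',\tau^{\otimes k})
\end{equation}
makes $A=H^*(X)\otimes\hat R$ a commutative associative $\hat R$-algebra. For
each $k$ only finitely many $\beta$ occur. The small ring is
$\QH(X)=A/(s_1,\dots,s_r)$.

A finite free algebra over a domain of characteristic zero is reduced exactly
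when the discriminant of its trace form is nonzero. Hence $X$ is semisimple
if and only if $\QH(X)$ is reduced. In that case the discriminant of the big
ring has a nonzero restriction, which gives (i).

\emph{Divisors generate $A$ as an algebra.} Indeed, by hard Lefschetz
$H^*(X)$ has a basis of cup monomials in divisors. Modulo the $s_i$, the
corresponding quantum monomials differ from them by classes of lower degree,
so they form a basis of $A$.

\section{Earlier work}\label{sect:known}

Ciolli \cite{Cio} finds presentations of thirteen rings by solving
associativity equations in up to 81 unknowns with a computer. He collects
presentations for the other families from the literature, mostly on
$\PP^1$-bundles, and then tests each ring by computer. We neither use nor
recompute the thirteen presentations.

Generic semisimplicity of the \emph{big} ring of our blow-ups and bundles
also follows from the decomposition theorems of Iritani \cite{Iri} and
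Iritani--Koto \cite{IK}. These far more general results rest on virtual
localization, quantum Riemann--Roch and Fourier analysis of equivariant
quantum cohomology. None of this is needed here.

The limit we take is the one Bayer \cite{Bay} used for blow-ups of points.
B\"ohning, von Bothmer and Su'a \cite{BBS} compute such limits of
characteristic polynomials in examples. Lemmas~\ref{lem:compare}
and~\ref{lem:vanish} are elementary relatives of results of Gathmann, Hu and
Lai \cite{Gat,Hu,Lai}. The value $-1$ in Lemma~\ref{lem:fiber}, and the
device of writing a fiber as a difference of two curves, are in \cite{Cio}.

We rely on two published computations, both of which \cite{Cio} also cites.

\subsubsection*{Picard rank one}
By Bayer and Manin \cite[\S2.3]{BM}, the characteristic polynomials of
$-K*$ at $q=1$ for $Q^3$, $V_5$ and $V_{22}$ are
\[
\lambda^4-108\lambda,\qquad \lambda^4-44\lambda^2-16,\qquad
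(\lambda+4)(\lambda^3-8\lambda^2-56\lambda-76).
\]
Each has simple roots (the last cubic has discriminant $-2^4\,11^3$ and takes
the value $-44$ at $-4$). So these threefolds are semisimple.

\subsubsection*{Toric threefolds}
Let $X$ be toric and Fano, with invariant prime divisors $D_k$. By Batyrev
and Givental \cite{Bat,Giv}, $\QH(X)$ is the quotient of $R[x_k^{\pm1}]$ by
the linear relations among the classes $D_k$ and by the relations
$q^\beta=\prod_k x_k^{D_k\cdot\beta}$. The latter eliminate the $q^\beta$.
Thus $\QH(X)$ is a localization of a polynomial ring and $X$ is semisimple,
as is well known (see \cite{OT}).

\section{The blow-up of a homogeneous threefold}

Let $\pi\colon X\to Y$ be as in Theorem~\ref{thm:blowup}. Let $E_i$ be the
exceptional divisor over $C_i$, let $E=\sum E_i$, and let $\fib_i\in H^4(X)$
be the class of a fiber of $E_i\to C_i$. These \emph{fiber classes} are the
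ones we use in \eqref{eq:product}. There is an orthogonal decomposition
\[
H^*(X)=H^*(Y)\oplus U_1\oplus\dots\oplus U_r,\qquad
U_i=\langle E_i,\fib_i\rangle,\qquad (E_i,\fib_i)=-1 .
\]
Our basis consists of the Schubert classes of $Y$, the $E_i$ and the
$\fib_i$.

For $\beta\in H_2(X,\ZZ)$ we always write $b=\pi_*\beta$ and
$|b|=-K_Y\cdot b$, so that $-K_X\cdot\beta=|b|-E\cdot\beta$. We choose
coordinates by setting
\[
q^\beta=q^b\prod_i t_i^{-E_i\cdot\beta}.
\]
If $\beta$ is effective, $q^b$ is a monomial with nonnegative exponents in
the variables $q$ attached to the Schubert curves of $Y$. Put $m_i=|C_i|$.
The normal bundle of $C_i$ is globally generated of degree $m_i-2$, so
$m_i\ge2$.

Stable maps of genus zero to $Y$ are unobstructed, and $\Mb_{0,n}(Y,b)$ has
pure dimension $|b|+n$ \cite{FP}. A stable map to $X$ with $b\ne0$
\emph{projects} to a stable map to $Y$: compose with $\pi$ and stabilize.

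\begin{lemma}\label{lem:fiber}
The classes $\beta\ne0$ with $b=0$ contribute $t_i(E_i-s_i\fib_i)$ to
$E_i*E_i$, and $t_i\fib_i$ to $E_i*\fib_i$. They contribute nothing to the
other products of basis elements.
\end{lemma}

\begin{proof}
A stable map of such a class covers a fiber of some $E_i$, say with degree
$k$. The only divisor in the basis with nonzero degree on it is $E_i$. The
map misses a general point, a general translate of a curve of $Y$, and $E_j$
for $j\ne i$. It cannot meet two distinct fibers. So a nonzero invariant has
at most one argument $\fib_i$, all the others being $E_i$. The Grading Axiom
forces $k=1$ and exactly one argument $\fib_i$. Fibers have normal bundle
$\Oo\oplus\Oo(-1)$ and sweep out $E_i$ once, so
$I_\beta(\fib_i)=(E_i,\fib_i)=-1$. Now apply \eqref{eq:product} with
$E_i\cdot\beta=-1$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $b\neq0$, $E\cdot\beta=0$ and $\alpha,\alpha',\alpha''\in H^*(Y)$. Then
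$I_\beta(\alpha,\alpha',\alpha'')$ equals
$I^Y_b(\alpha,\alpha',\alpha'')$ if $E_i\cdot\beta=0$ for all $i$, and
vanishes otherwise.
\end{lemma}

\begin{proof}
We may take Schubert classes of total weight $|b|$. The maps meeting
$\bigcup C_i$ form a nowhere dense closed subset of $\Mb_{0,3}(Y,b)$, because
a general translate of any curve misses $\bigcup C_i$. By Kleiman's
transversality theorem, the finitely many maps incident to general translates
of the three Schubert varieties avoid this subset. So every stable map to $X$
incident to their preimages misses $E$. For such maps the moduli spaces and
obstruction theories of $X$ and $Y$ coincide.
\end{proof}

\begin{lemma}\label{lem:vanish}
Let $b\ne0$ and $E\cdot\beta<0$. Suppose that
$I_\beta(\gamma_1,\dots,\gamma_n)\ne0$, where the $\gamma_k$ are basis
elements of positive weight.
\begin{enumerate}
\item[(a)] At least three of the $\gamma_k$ are fiber classes.
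\item[(b)] Suppose that $|b|\le m_i$, and that at most two of the $\gamma_k$
are fiber classes other than $\fib_i$. Then every $\gamma_k$ is $\fib_i$,
$b=[C_i]$, $E_j\cdot\beta=0$ for $j\ne i$, and
$n=m_i-E_i\cdot\beta\ge m_i+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Mb=\Mb_{0,0}(Y,b)$. The total weight is $|b|-E\cdot\beta>\dim\Mb$.
Represent each $\gamma_k$ by the preimage of a general point of $Y$, of a
general translate of a curve, or of a general point of some $C_j$. Some
stable map meets all the representatives, so its projection meets all these
points and curves.

Impose these conditions one at a time on a locally closed subset of $\Mb$.
\begin{itemize}
\item A general point of $Y$ lowers the dimension by at least $2$, and a
general translate of a curve by at least $1$ (apply Kleiman's theorem to the
universal curve).
\item A general point of $C_i$ lowers it by at least $1$, provided no curve
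in the subset contains $C_i$.
\item By homogeneity, the maps through \emph{any} given point have
codimension at least $2$ in $\Mb$. So if we impose the condition from one
fiber class first, it accounts for the weight of two fiber classes.
\end{itemize}
If there are at most two fiber classes, the dimension therefore drops by at
least the total weight, and nothing is left. This proves (a).

In (b), the only point of $\Mb$ whose image can contain $C_i$ is the
embedding of $C_i$, since $|b|\le|C_i|$. The same count on the complement of
this point shows that the projection is that embedding. It misses general
points, general curves and the other $C_j$. So every $\gamma_k$ is $\fib_i$,
and the stable map lies in $E_i$. The Grading Axiom gives $n$.
\end{proof}

\section{Getting back to the small ring}

Here $X$ and $A$ are as in Section~\ref{sect:qh}. We combine two known facts,
and recall their proofs. The relations of quantum cohomology are closed under
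the Poisson bracket (see \cite[Theorem~2.5]{HMT}), and a derivation sending
$s$ to $1$ splits off the variable $s$ (Zariski's lemma \cite{Zar}).

\begin{prop}\label{prop:small}
If $A$ is reduced, so is $\QH(X)$.
\end{prop}

\begin{proof}
Put $s=s_r$. By induction on $r$ it suffices to show that $A/sA$ is reduced.
Let $T_0=\fib_r$, and let $T_1,\dots,T_\rho$ be a basis of $H^2(X)$. Define
derivations of $\hat R$ by $\partial_0=\partial/\partial s$ and, for $a\ge1$,
by $\partial_aq^\beta=(T_a\cdot\beta)q^\beta$ and $\partial_as_i=0$. By
\eqref{eq:product} and the Divisor Axiom,
$\partial_a(T_c*)=\partial_c(T_a*)$. Hence the operators
$\nabla_a=\hbar\partial_a+T_a*$ on $A[\hbar]$ commute.

Let $J$ be the kernel of the surjection $\hat R[p_0,\dots,p_\rho]\to A$,
$p_a\mapsto T_a$. For a polynomial $g$, form $g(\nabla)$ with the
coefficients on the left. Then $g\in J$ if and only if the operator
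$g(\nabla)$ is divisible by $\hbar$. The Leibniz rule gives
\[
[g(\nabla),h(\nabla)]\equiv\hbar\,\{g,h\}(\nabla)\pmod{\hbar^2},\qquad
\{g,h\}=\sum_a\Big(\frac{\partial g}{\partial p_a}\partial_ah-
\frac{\partial h}{\partial p_a}\partial_ag\Big).
\]
For $g,h\in J$ the commutator is divisible by $\hbar^2$, so $\{g,h\}\in J$.

Since divisors generate $A$, the ideal $J$ contains an element
$g=p_0-f(p_1,\dots,p_\rho)$. Then $\{g,\cdot\,\}$ induces a derivation
$\theta$ of $A$ with $\theta(s)=1$. The map
\[
\alpha\longmapsto\sum_{k\ge0}\frac{(-s)^k}{k!}\,\theta^k(\alpha)
\]
is a ring endomorphism of $A$. It kills $s$ and is the identity modulo $s$.
So it embeds $A/sA$ in the reduced ring $A$.
\end{proof}

\section{Exceptional sets}

This half of the argument is standard, and is essentially that of \cite{Cio}.

\begin{prop}\label{prop:exc}
The threefolds of Theorem~\ref{thm:main} satisfy (ii).
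\end{prop}

\begin{proof}
There are complete exceptional sets of length $n+1$ on $\PP^n$ \cite{Bei},
and of length $4$ on $Q^3$ \cite{Kap}, $V_5$ \cite{Orl1} and $V_{22}$
\cite{Kuz,Fae}. Suppose that $Z$ has one of length $\ell$. By Orlov
\cite{Orl2}, the projectivization of a rank two bundle on $Z$ has one of
length $2\ell$. If $Z$ is a threefold, its blow-up along a smooth rational
curve has one of length $\ell+2$. The number $\sum h^{p,p}$ changes in the
same way in both cases. By Table~\ref{tab}, these two operations produce all
our threefolds from the varieties just listed.
\end{proof}

\section{Proofs of the theorems}

The proofs use two further lemmas, which close the section.

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Since $Y$ is semisimple and divisors generate $\QH(Y)$, multiplication by a
general $D\in H^2(Y)$ on $\QH(Y)$ has distinct eigenvalues. Take new
variables $z_0,\dots,z_r$. The structure constants of $A$ lie in
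$\CC[q,t^{\pm1}][[s]]$, so we may work over the domain
$\Lambda=\CC[t^{\pm1}][[q,s,z]]$. Put
\[
w=\sum_{j=1}^r j\,t_j^{-1}E_j,\qquad
u=w+z_0D+\sum_{j=1}^r z_j\,t_j^{-1}\fib_j ,
\]
and let $\chi(\lambda)$ be the characteristic polynomial of $u*$. It suffices
to show that $\chi$ has distinct roots. For then the algebra is semisimple
over the fraction field of $\Lambda$, so the discriminant of $A$ is nonzero
and Proposition~\ref{prop:small} applies.

\smallskip
\emph{Step 1: factoring $\chi$.}
Let $\Pi$ be the operator which is $0$ on $H^*(Y)$ and the scalar $j$ on
$U_j$. Modulo $(q,s,z)$, Lemma~\ref{lem:fiber} gives $u*=\Pi+w\,\cup$. The
first summand preserves degrees and the second raises them, so $\chi$ is
congruent to the characteristic polynomial of $\Pi$. By Hensel's lemma there
is a unique factorization into monic polynomials
\[
\chi=\chi_0\chi_1\cdots\chi_r,\qquad
\chi_0\equiv\lambda^{\dim H^*(Y)},\qquad \chi_j\equiv(\lambda-j)^2\quad(j\ge1).
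\]
The factors are pairwise coprime. It remains to show that each has nonzero
discriminant, and this can be checked in any quotient of $\Lambda$.

We use quotients by monomials in $q,s,z$. Call an element of such a quotient
\emph{bounded} if all its terms have total degree $\le0$ in $t_1,\dots,t_r$.
Its \emph{limit} is then its part of degree $0$. Note that $q^\beta$ has
degree $-E\cdot\beta$. The bounded elements form a $(q,s,z)$-adically
complete subring, on which the limit is a ring homomorphism. Hensel's lemma
holds in this subring as well. By uniqueness, if the matrix of $u*$ is
bounded, then so are the $\chi_j$, and their limits are the corresponding
factors of the characteristic polynomial of $\lim(u*)$.

\smallskip
\emph{Step 2: the factor $\chi_0$.}
Set $s=0$ and $z_1=\dots=z_r=0$. By Lemma~\ref{lem:vanish}(a), classes with
$b\ne0$ and $E\cdot\beta<0$ do not contribute to multiplication by a divisor.
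Together with Lemma~\ref{lem:fiber}, this shows that $D*$ and $w*$ are
bounded and that $\lim(w*)=\Pi$. Therefore $\lim(D*)$ commutes with $\Pi$,
and so preserves $H^*(Y)$ and each $U_j$. By Lemma~\ref{lem:compare} it acts
on $H^*(Y)$ as multiplication by $D$ in $\QH(Y)$. Thus $\lim\chi_0$ is the
characteristic polynomial of $z_0D$ on $\QH(Y)$, and its discriminant is
nonzero.

\smallskip
\emph{Step 3: the factor $\chi_i$ for $i\ge1$.}
Write $m=m_i$, and set
\[
z_j=0,\ \ s_j=0\ \ \text{for all }j\ne i,\qquad s_i^{m-1}=0,\qquad
q^b=0\ \ \text{for }|b|>m .
\]
Now every term of $u$ has degree $-1$ in $t$. So the cup product and the
classes with $E\cdot\beta\ge0$ contribute bounded terms to $u*$, with limit
zero. A class with $b\ne0$ and $E\cdot\beta<0$ contributes through the
invariants
\[
I_\beta(E_j,\alpha,\alpha',\fib_i^{\otimes k}),\qquad
I_\beta(\fib_i,\alpha,\alpha',\fib_i^{\otimes k}),\qquad k\le m-2,
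\]
where $\alpha,\alpha'$ are basis elements. By Lemma~\ref{lem:vanish}(b), a
nonzero one has at least $m+1$ arguments $\fib_i$. This leaves exactly the
invariant $I_\beta(\fib_i^{\otimes m+1})=(-1)^{m+1}$ of
Lemma~\ref{lem:count} below. It adds $\kappa\,t_iE_i$ to $\fib_i*\fib_i$,
where
\[
\kappa=(-1)^m\,q^{[C_i]}\,\frac{s_i^{m-2}}{(m-2)!}\neq0 .
\]
Adding the terms of Lemma~\ref{lem:fiber}, we find that $u*$ is bounded. Its
limit agrees with $\Pi$ on every summand except $U_i$, where it is
\[
E_i\mapsto i\,E_i+(z_i-i\,s_i)\,\fib_i,\qquad
\fib_i\mapsto z_i\kappa\,E_i+i\,\fib_i .
\]
Since $s_i\kappa=0$, we get $\lim\chi_i=(\lambda-i)^2-z_i^2\kappa$. Its
discriminant is $4z_i^2\kappa\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The threefolds in the upper part of Table~\ref{tab} are semisimple by
Section~\ref{sect:known} and Lemma~\ref{lem:divisor} below. They include the
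homogeneous threefolds $\PP^3$, $Q^3$, $\PP^1\times\PP^2$ and $M^2_{32}$.
Theorem~\ref{thm:blowup} then covers the lower part. Condition (ii) is
Proposition~\ref{prop:exc}.
\end{proof}

\begin{lemma}\label{lem:count}
Let $m=m_i$, and let $\beta$ be the class with $b=[C_i]$,
$E_i\cdot\beta=-1$ and $E_j\cdot\beta=0$ for $j\ne i$. Then
$I_\beta(\fib_i^{\otimes m+1})=(-1)^{m+1}$.
\end{lemma}

\begin{proof}
The surface $E_i$ is the bundle of lines in the normal bundle $N$ of
$C_i\cong\PP^1$. A line subbundle $L\subset N$ gives a section whose
intersection number with $E_i$ is $\deg L$. So the curves of class $\beta$ in
$E_i$ form the linear system $\PP\operatorname{Hom}(\Oo(-1),N)$. As $N$ is
globally generated of degree $m-2$, this system has dimension $m+1$, and its
general member is a smooth section of self-intersection $m$. Hence $m+1$
general points $x_0,\dots,x_m\in E_i$ lie on a unique member $\Gamma$, which
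is a smooth section.

We choose the points $x_k$ successively, together with curves $B_k\subset Y$.
Let $Z_k\subset\Mb_{0,0}(Y,[C_i])$ consist of the maps, other than the
embedding of $C_i$, which meet $B_0,\dots,B_{k-1}$. Pick one curve from each
irreducible component of $Z_k$. None contains $C_i$, so all of them miss
$\pi(x_k)$ for general $x_k$. Let $B_k$ be a general complete intersection
curve of high degree through $\pi(x_k)$ with normal direction $x_k$. By
Bertini it is smooth, misses the curves we picked, and meets $\bigcup C_j$
only at $\pi(x_k)$. Then $Z_{k+1}$ contains no component of $Z_k$. Since
$\dim Z_0\le m$, the set $Z_{m+1}$ is empty.

The strict transform $B_k'$ has class $\pi^*B_k-\fib_i$, and meets $E_i$ only
at $x_k$, transversally. By Lemma~\ref{lem:vanish}(b) the terms containing
some $\pi^*B_k$ vanish, so
\[
I_\beta(B'_0,\dots,B'_m)=(-1)^{m+1}I_\beta(\fib_i^{\otimes m+1}).
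\]
A stable map counted on the left projects to $C_i$, because $Z_{m+1}$ is
empty. It therefore lies in $E_i$ and passes through all the $x_k$, so it is
the embedding of $\Gamma$. The sequence
\[
0\to\Oo(m)\to N_{\Gamma/X}\to\Oo(-1)\to0
\]
shows that $\Gamma$ is unobstructed, and that its first order deformations
are sections of $\Oo(m)$, tangent to $E_i$. A deformation which stays
incident to every $B_k'$ must then vanish at the $m+1$ points $x_k$, so it is
zero. Thus $\Gamma$ counts with multiplicity one, and the left side is $1$.
\end{proof}

\begin{lemma}\label{lem:divisor}
A smooth divisor $X\subset\PP^2\times\PP^2$ of bidegree $(1,e)$, with $e=1$
or $2$, is semisimple.
\end{lemma}

\begin{proof}
Let $x,y$ be the hyperplane classes. For the cup product, $x^3=y^3=0$ and
$x^2-exy+e^2y^2=0$, and $H^*(X)$ is free over $\CC[x]/(x^3)$ with basis
$1,y$. Write $q^\beta=q_1^{x\cdot\beta}q_2^{y\cdot\beta}$. Then $\QH(X)$ is a
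localization of the graded ring $\Bb=H^*(X)[q_1,q_2]$, in which
$x,y,q_1,q_2$ have degrees $1,1,2,3-e$. We show that $\Bb$ is reduced.

By the Divisor Axiom, $y*$ is the cup product modulo $q_2$, and $x*$ is the
cup product modulo $q_1$. The general fibers of the two projections are a
line and a smooth plane curve of degree $e$, and one of each passes through a
general point. Hence
\[
x*x\equiv x\cup x+q_1\pmod{q_2},\qquad
y*y\equiv y\cup y+q_2\delta+e^2q_2^e\pmod{q_1},
\]
where $\delta$ is a rational divisor class, zero if $e=1$.

So in $\Bb$ we have $q_1\equiv x^2-exy+e^2y^2$ and $y^3\equiv0$ modulo $q_2$.
The first congruence expresses $q_1$ as a polynomial in $x,y,q_2$ which is
monic and quadratic in $x$. The second then gives a surjection
$\CC[x,y,q_2]/(G)\to\Bb$, with $G$ homogeneous and $G\equiv y^3$ modulo
$q_2$. It is an isomorphism, since both rings have Hilbert series
$(1+T+T^2)/\big((1-T)(1-T^{3-e})\big)$.

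Suppose that $G$ has a repeated factor. Then $G$ is a product of three
factors of degree one, each proportional to $y$ modulo $q_2$, so
$G\in\CC[y,q_2]$. Specialize to $q_1=0$, $q_2=1$. The resulting algebra is
free of rank two over $\CC[y]/(G(y,1))$, so the characteristic polynomial of
$y$ on it is a square. But the algebra is also free over $\CC[x]/(x^3)$ with
basis $1,y$, and $y*y\equiv ay+e^2$ modulo $x$, with $a$ rational. So the
characteristic polynomial is $(\lambda^2-a\lambda-e^2)^3$. This is not a
square, because $a^2+4e^2>0$.
\end{proof}

\begin{table}[h]
\caption{The 36 families (see \cite{MM}). The letters $L,C,T,U$ stand for
smooth rational curves of degrees $1,2,3,4$.}\label{tab}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|p{7.8cm}}
Family & Description\\\hline
$Q^3,\ V_5,\ V_{22}$ & Picard rank one\\
$\PP^3$ & toric\\
$M^2_{34},\ M^2_{35},\ M^2_{36}$ & toric $\PP^1$-bundles over $\PP^2$; the
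first is $\PP^1\times\PP^2$\\
$M^3_{27},\ M^3_{28},\ M^3_{30},\ M^3_{31}$ & toric $\PP^1$-bundles over
$\PP^1\times\PP^1$ or $\mathbb{F}_1$\\
$M^2_{32},\ M^2_{24}$ & divisors of bidegree $(1,1)$, $(1,2)$ in
$\PP^2\times\PP^2$; both are $\PP^1$-bundles over $\PP^2$\\\hline
$M^2_{33},\ M^2_{30},\ M^2_{27},\ M^2_{22}$ & $\PP^3$ blown up along $L$,
$C$, $T$, $U$\\
$M^3_{25},\ M^3_{18},\ M^3_{12}$ & $\PP^3$ blown up along $L\sqcup L$,
$L\sqcup C$, $L\sqcup T$\\
$M^2_{31},\ M^2_{29},\ M^2_{26},\ M^2_{21}$ & $Q^3$ blown up along $L$, $C$,
$T$, $U$\\
$M^3_{20},\ M^3_{15},\ M^3_{10}$ & $Q^3$ blown up along $L\sqcup L$,
$L\sqcup C$, $C\sqcup C$\\
$M^3_{24}$ & $M^2_{32}$ blown up along a fiber over $\PP^2$\\
$M^3_{17}$ & $\PP^1\times\PP^2$ blown up along the rational curve cut out by
two divisors of bidegree $(1,1)$\\
$\PP^1\times S_k$, $2\le k\le8$ & $\PP^1\times\PP^2$ blown up along $k$
curves $\PP^1\times\{\text{point}\}$
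\end{tabular}
\end{table}

\end{document}
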